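# Graceful robustness in GR(1) games: deterministic polynomial-time adaptation and exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna, Mallik and Suman give a randomized strategy for GR(1) games that adapts to the assumptions the environment actually fulfils. It uses an exponential strategy library and converges asymptotically and almost surely. We give a deterministic strategy that takes polynomial time per move and converges in finite time, under a weaker hypothesis. We also solve both of their synthesis problems, global and terminal graceful robustness, in polynomial time with no restriction on the environment. Finally, we show that the worst-case counting version of the problem is PSPACE-complete, and we give an algorithm with a matching ETH lower bound when the numbers of assumptions and guarantees are equal.

## 1. Definitions and results

### 1.1 Definitions

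Eve and Adam play on a finite graph $\mathcal G=(V,E)$ without dead ends. The owner of the current vertex chooses the next one. We are given lists of *assumptions* $A_1,\dots,A_m\subseteq V$ and *guarantees* $G_1,\dots,G_n\subseteq V$, with $m,n\ge1$. Strategies are deterministic unless stated otherwise, and memory is updated along edges.

A vertex, set or event *recurs* on a play if it occurs infinitely often. For a play $\rho$, let $\mathsf A(\rho)\subseteq[m]$ and $\mathsf G(\rho)\subseteq[n]$ index the recurring assumptions and guarantees. Let $a(\rho)$ and $g(\rho)$ be the sizes of these sets. Put

$$\Phi(B,H)=\{\rho: B\subseteq\mathsf A(\rho)\Rightarrow H\subseteq\mathsf G(\rho)\},\qquad \Phi=\Phi([m],[n]),\qquad \Psi=\{\rho:a(\rho)=m\}.$$

Thus $\Phi$ is the GR(1) specification.

Fix an initial vertex. A strategy $\sigma$ of Eve is *non-blocking* if every $\sigma$-history extends to a $\sigma$-play in $\Psi$. It *gracefully enforces* $\Omega$ if it is non-blocking and all its plays lie in $\Omega$. It is *graceful* if it gracefully enforces $\Phi$.

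All our objectives are prefix-independent, so graceful enforcement is inherited after every consistent history. Hence a strategy that gracefully enforces $\Omega$ never leaves the set of vertices from which this is possible, and Adam has no edge out of that set.

Let $W$ be this set for $\Omega=\Phi$. In the induced graph $\mathcal G[W]$, every vertex has a nonempty path to every $A_i$.

For $v\in W$, call $G_j$ *enforceable under $B$ from $v$* if Eve can gracefully enforce $\Phi(B,\{j\})$ from $v$ in $\mathcal G[W]$. Let $\mathrm{opt}(v,B)$ be the largest $|H|$ for which she can gracefully enforce $\Phi(B,H)$ there.

The following notions are from [1]. Write $\rho'\succeq\rho$ if $a(\rho')\le a(\rho)$ and $g(\rho')\ge g(\rho)$. A strategy $\sigma'$ *dominates* $\sigma$ if its play is $\succeq$ that of $\sigma$ against every strategy of Adam, and strictly so against some strategy.

- A strategy is *gracefully robust* from $v_0$ if it is graceful and no graceful strategy dominates it from $v_0$.
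- It is *terminally gracefully robust* from $v_0\in W$ if it is graceful from all of $W$ and, for each of its plays from $v_0$, no graceful strategy dominates it from any vertex reachable from a recurring vertex.

The second definition incorporates Remark 1 of [1] and that paper's convention that winning strategies are uniform.

### 1.2 Previous results

Graceful GR(1) synthesis without robustness is polynomial [4]. To my knowledge, the best result combining gracefulness with adaptation is that of Krishna, Mallik and Suman [1].

Their **Assumption 1** requires a set $B$ such that, from every vertex and against every non-blocking strategy, the environment

1. makes exactly the assumptions in $B$ recur, and
2. does so with bounded gaps between visits.

In that assumption [1] uses the word "graceful" for non-blocking strategies: its definition allows any sub-specification, including one with no guarantees.

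They compute a library of strategies attaining $\mathrm{opt}(v,B)$ for all $v$ and $B$, in time

$$O\big(2^{m+n}|V|^{m+1}|E|(mn)^{m+2}(m+1)!+|V|2^{2m+n}\big).$$

Their main theorem states that, under Assumption 1, a randomized mixture of these strategies is almost surely terminally gracefully robust. The argument is that the probability of selecting the library strategy for the true $B$ tends to 1. No convergence time is given.

Their Problems 1 and 2 ask for gracefully robust and terminally gracefully robust strategies. For unrestricted environments they give a doubly exponential algorithm based on the counting requirements of Bloem et al. [2]. They leave the lower bound open [1, §3.2].

General algorithms for obliging and Emerson–Lei games [3, 5, 6] handle counting requirements in time $(m+n)^{O(m+n)}|V|^{O(1)}$. PSPACE-completeness is known for arbitrary Boolean combinations of Büchi conditions [7]. Weighted objectives are studied in [8].

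### 1.3 New results

Fix a *schedule* $0=t_0<t_1<\cdots$ with $t_{e+1}-t_e\to\infty$. Call $[t_e,t_{e+1})$ an *epoch*. A play is *punctual* if each recurring assumption is visited in all but finitely many epochs. Plays with bounded gaps are punctual for every schedule.

**Theorem 1 (adaptation).** There is a deterministic strategy $\sigma^*$ in $\mathcal G[W]$ with the following properties from every vertex of $W$.

**(a)** It is non-blocking. After every history, Adam can even fulfil all assumptions with bounded gaps.

**(b)** Let $\rho$ be a punctual $\sigma^*$-play and let $B=\mathsf A(\rho)$. From some time on, $\rho$ follows a fixed finite-memory strategy $S_B$. For every recurring vertex $v$, it fulfils *every* guarantee enforceable under $B$ from $v$. In particular, $g(\rho)\ge\mathrm{opt}(v,B)$ and $\rho\in\Phi$.

For the schedule $0,1,2,4,8,\dots$, the following also hold.

**(c)** Suppose that, from time $T$ on, no assumption outside $B$ is visited and any $N\ge1$ consecutive positions meet every $A_i$ with $i\in B$. Then the play follows $S_B$ from time $4\max(T,N)$. Thereafter it spends only $O((m+n)^2|V|N)$ consecutive steps at vertices where $G_j$ is enforceable under $B$ without visiting $G_j$.

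**(d)** The move at time $t$, including any precomputation, takes time polynomial in $|V|$, $m$, $n$ and $\log(t+2)$.

By (a), Assumption 1 applies to $\sigma^*$ and makes its play punctual. So Theorem 1 covers every environment allowed in [1].

| | [1] | Theorem 1 |
|---|---|---|
| Strategy | randomized | deterministic |
| Computation | exponential library | polynomial per move |
| Hypothesis | Assumption 1 | the actual play is punctual |
| Convergence | asymptotic, almost sure | exact, with an explicit time bound |
| Guarantees | a largest jointly enforceable set | all individually enforceable ones |

The next theorem removes Assumption 1 from the non-domination statement and also treats its global form.

**Theorem 2 (Problems 1 and 2 of [1]).** Given $v_0\in W$, one can decide in polynomial time whether a gracefully robust strategy exists from $v_0$. If one exists, one can construct in polynomial time such a strategy with $O(m(m+n))$ memory states. The same holds for terminally gracefully robust strategies. No restriction is placed on Adam.

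The existence test is necessary (Example 10). No single strategy can provide both the adaptation of Theorem 1 and the unconditional correctness of Theorem 2 in all games (Proposition 7).

Theorem 2 relies on the fact that one graceful strategy can dominate another only in a special situation. Non-domination is therefore a different requirement from the worst-case robustness of [2], which we treat separately.

A *profile* is a nondecreasing map $f:\{0,\dots,m\}\to\{0,\dots,n\}$ with $f(m)=n$. It is *achievable* from $v_0\in W$ if Eve can gracefully enforce $g(\rho)\ge f(a(\rho))$. These are the counting requirements of [2], combined with gracefulness as in [1, §3.2]. We order profiles pointwise.

**Theorem 3 (worst-case robustness).** Let $k=\min(m,n)$.

**(a)** All achievable profiles, with witnessing strategies, can be computed in time $(k+1)^{O(m+n)}|V|^{O(1)}$.

**(b)** Deciding whether a profile is achievable is PSPACE-complete. Finding any maximal achievable profile is PSPACE-hard and can be done in polynomial space. Hardness holds even when $m=n$ and every strategy of Eve is graceful.

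**(c)** Under the Exponential Time Hypothesis (ETH), neither problem in (b) can be solved in time $2^{o(m\log m)}|V|^{O(1)}$ for $m=n$. This matches (a).

## 2. Two tools

We use the suggestion construction of Chatterjee, Horn and Löding [3]. In the *suggestion game*, Eve names a successor at every step. At her own vertices this is her move. At Adam's vertices he may choose a different successor, which is a *deviation*. Let $\mathrm{Dev}$ be the condition that deviations recur.

**Lemma 4.** Eve can gracefully enforce $\Omega$ from $v$ if and only if she wins the suggestion game for $\Omega\cap(\Psi\cup\mathrm{Dev})$ from $v$.

*Proof.* Given a winning strategy in the suggestion game, Eve plays it and computes the suggestions privately. All plays lie in $\Omega$. After any history Adam can follow all further suggestions, and the resulting play lies in $\Psi$.

Conversely, suppose $\sigma$ gracefully enforces $\Omega$. Eve plays $\sigma$ and suggests along a $\sigma$-play in $\Psi$ that extends the current history. She chooses a new such play after each deviation. If there are finitely many deviations, the actual play is the last one chosen. ∎

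**Lemma 5.** Let $F_1,\dots,F_p,J_1,\dots,J_q,D$ be sets of moves in a finite game. The game with objective

$$\text{all }F_i\text{ recur,}\quad\text{or}\quad D\text{ recurs and some }J_i\text{ does not}\tag{1}$$

can be solved in polynomial time. One strategy with $\max(p,1)\max(q,1)$ memory states wins from Eve's entire winning region.

*Proof.* Keep a cyclic counter that waits for $F_1,\dots,F_p$ in turn, and another for $J_1,\dots,J_q$. The counter of an empty list wraps around at every move. A counter wraps infinitely often exactly when all sets in its list recur.

Give a move priority 4 if the first counter wraps. Otherwise give it priority 3 if the second wraps, otherwise 2 if it lies in $D$, and otherwise 1. Then (1) holds exactly when the largest recurring priority is even. Parity games with four priorities are solvable in polynomial time with uniform positional strategies [9]. ∎

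For example, $\Phi\cap(\Psi\cup\mathrm{Dev})$ says that all assumptions and guarantees recur, or that deviations recur and some assumption does not. So $W$ is computable in polynomial time.

## 3. Adaptation: proof of Theorem 1

In §§3.1–3.3 we work in $\mathcal G[W]$.

### 3.1 One guarantee

For $B\subseteq[m]$ and $j\in[n]$, let $Z(B,j)$ be Eve's winning region in the suggestion game with objective

$$\Theta(B,j):\qquad G_j\text{ recurs,}\quad\text{or}\quad\mathrm{Dev}\text{ holds and }B\not\subseteq\mathsf A(\rho).$$

Consider a play in $\Phi(B,\{j\})\cap(\Psi\cup\mathrm{Dev})$ on which $G_j$ does not recur. It has $B\not\subseteq\mathsf A(\rho)$, so it lies outside $\Psi$ and satisfies $\mathrm{Dev}$. Lemma 4 therefore gives

$$G_j\text{ is enforceable under }B\text{ from }v\quad\Longrightarrow\quad v\in Z(B,j).\tag{2}$$

The objective $\Theta(B,j)$ is a Rabin condition. So Eve has a positional strategy $\pi_{B,j}$ that wins from all of $Z(B,j)$ [9]. Its plays from $Z(B,j)$ stay in $Z(B,j)$.

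The objective also has the form (1), so $Z(B,j)$ is computable in polynomial time. So is $\pi_{B,j}$: fix Eve's choices one vertex at a time, each time keeping a choice that leaves the winning region unchanged. Positionality in the restricted game guarantees that such a choice exists.

### 3.2 All guarantees for a fixed $B$

The strategy $S_B$ stores a queue of $K=m+n$ *tasks*, in the manner of an appearance record [10].

- Task $\alpha_i$, for $i\in[m]$, is always *enabled*. It names the first step of a shortest nonempty path to $A_i$. It is *served* by any move that ends in $A_i$ or is a deviation.
- Task $\gamma_j$, for $j\in[n]$, is enabled at vertices of $Z(B,j)$. It names the successor prescribed by $\pi_{B,j}$. It is served by any move that ends in $G_j$.

At each step, the first enabled task in the queue is *active* and determines Eve's move or suggestion. After the move, all served tasks go to the back. The others keep their order.

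We will use two immediate facts.

- **Persistence.** An active task is still enabled at the next step.
- **Progress.** If $\alpha_i$ is active for $|V|$ consecutive moves, one of them serves it.

**Lemma 6.** The following hold for every play $\rho$ of $S_B$, from any vertex of $W$ and any initial queue.

1. If $B\subseteq\mathsf A(\rho)$ and $Z(B,j)$ recurs, then $G_j$ recurs.
2. Any $K^2|V|+1$ consecutive moves without a deviation visit every $A_i$.
3. Suppose any $N$ consecutive positions meet every $A_i$ with $i\in B$. Then at most $K^2(|V|N+1)$ consecutive moves can all start in $Z(B,j)$ and end outside $G_j$.

*Proof.* For part 1, we show that every task enabled infinitely often is served infinitely often. Suppose not. The tasks served only finitely often eventually form a fixed initial segment of the queue. Let $x$ be the first task in this segment that is enabled infinitely often.

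From some time on, $x$ is never served and no task ahead of it is enabled. The next time $x$ is enabled it becomes active. By persistence it remains active forever.

By progress, $x$ is not of the form $\alpha_i$. So $x=\gamma_l$ for some $l$, and a suffix of $\rho$ follows $\pi_{B,l}$ from $Z(B,l)$. That suffix satisfies $\Theta(B,l)$. Since $B\subseteq\mathsf A(\rho)$, the set $G_l$ recurs. This serves $x$ infinitely often, a contradiction.

For the other parts, call a sequence of consecutive moves a *run* if one task is active throughout and is not served, except possibly by the last move.

*Claim.* If a task $x$ is enabled and unserved throughout an interval, that interval splits into at most $K^2$ runs.

No task overtakes $x$ during the interval, and a task ahead of $x$ falls behind it when served. So at most $K-1$ moves serve a task ahead of $x$. Cut the interval after these moves, obtaining at most $K$ pieces. Within a piece, the queue up to and including $x$ is fixed and contains the active task. By persistence, the active task can be replaced only by one nearer the front. Each piece thus splits into at most $K$ runs. This proves the claim.

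For part 2, we show that a run without deviations has at most $|V|$ moves. For $\alpha_i$ this follows from progress. For $\gamma_l$, any $|V|$ moves that do not serve it would contain a cycle that follows $\pi_{B,l}$, avoids $G_l$ and has no deviation. Repeating this cycle would violate $\Theta(B,l)$. Now apply the claim with $x=\alpha_i$.

For part 3, consider the graph on $Z(B,l)\setminus G_l$ that keeps Adam's edges and the edges chosen by $\pi_{B,l}$ at Eve's vertices. Each strongly connected component containing a cycle is disjoint from some $A_i$ with $i\in B$. Otherwise a play touring that component forever would violate $\Theta(B,l)$.

While $\gamma_l$ is active and unserved, the play therefore spends at most $N$ positions in each component. So its runs have at most $|V|N+1$ moves. By progress, the same bound holds for runs of each $\alpha_i$. Apply the claim with $x=\gamma_j$. ∎

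### 3.3 Identifying $B$

Set $B_0=[m]$. For $e\ge1$, let $B_e$ index the assumptions visited during epoch $e-1$. The strategy $\sigma^*$ plays $S_{B_e}$ during epoch $e$, carrying the queue over between epochs. Growing epochs play the role of the growing timeouts in failure detectors [11].

**(a)** After any history, let Adam follow all suggestions. Put $L=K^2|V|+1$. Eventually every epoch has length at least $L$. From then on, any $2L$ consecutive moves include $L$ consecutive moves in a single epoch. By Lemma 6(2), these visit every assumption.

**(b)** On a punctual play, $B_e=\mathsf A(\rho)=B$ for all large $e$. So a suffix of $\rho$ is a play of $S_B$. If $G_j$ is enforceable under $B$ from a recurring vertex, then $Z(B,j)$ recurs by (2). Lemma 6(1) shows that $G_j$ recurs.

A strategy enforcing $\Phi(B,H)$ enforces $\Phi(B,\{j\})$ for each $j\in H$. Hence $g(\rho)\ge\mathrm{opt}(v,B)$. Finally, $\mathrm{opt}(v,[m])=n$ on $W$, so $\rho\in\Phi$.

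**(c)** Let $P$ be the least power of two with $P\ge\max(T,N)$. The epoch $[P,2P)$ and all later epochs visit exactly the assumptions in $B$. So $S_B$ is used from time $2P<4\max(T,N)$. The response bound follows from (2) and Lemma 6(3).

**(d)** The set $W$ and the shortest paths are computed once. At the start of each epoch, Eve solves the $n$ games of §3.1 for the current $B_e$. At other steps she only updates the queue, a clock and the set of assumptions seen. ∎

**Unbounded gaps.** Any prescribed gap bound $\lambda:\mathbb N\to\mathbb N$ can be accommodated. Take

$$t_{e+1}=t_e+e+1+\max_{s\le t_e}\lambda(s).$$

Suppose each sufficiently late visit to a recurring assumption, at time $s$, is followed by another by time $s+\lambda(s)$. Applying this to the last visit before $t_e$ shows that the play is punctual. The monitors of [1] are proved correct only for subexponential gaps, and the main theorem there assumes bounded gaps.

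### 3.4 Limits of adaptation

Consider repeated matching pennies [1, Example II]. In each round Eve shows heads or tails, and Adam then shows a side or passes. The two assumptions are that Adam shows heads and that he shows tails. The two guarantees are a match on heads and a match on tails.

Call a possibly randomized strategy *adaptive* if it almost surely obtains infinitely many matches against every fixed, eventually constant sequence of sides shown by Adam. Theorem 1(b) implies this property.

**Proposition 7.** Every adaptive strategy almost surely violates $\Phi$ against the environment that always shows the side opposite to Eve's. Every deterministic adaptive strategy violates $\Phi$ against some fixed sequence of sides. If the strategy has finite memory, this sequence can be taken ultimately periodic.

*Proof.* Suppose Eve produces a particular eventually constant sequence with positive probability against the mismatching environment. She produces it with the same probability against the fixed opposite sequence, and then obtains no match. This contradicts adaptivity.

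There are only countably many eventually constant sequences. So, almost surely, both assumptions recur against the mismatching environment, while no guarantee is visited.

For a deterministic strategy, replay Adam's moves from this play as a fixed sequence. That sequence is ultimately periodic if Eve has finite memory. ∎

Fixed sequences satisfy part 1 of Assumption 1, and ultimately periodic ones also satisfy part 2. So a deterministic strategy as in Theorem 1 needs both a timing hypothesis and unbounded memory.

## 4. Undominated strategies: proof of Theorem 2

Let $X$ be the set of vertices from which Eve can gracefully enforce $g=n$. Let $Y\subseteq X$ consist of the vertices from which some such strategy has a play outside $\Psi$.

Call an edge $(v,w)$ *critical* if Eve owns $v$ and $v$ has a successor $w'\ne w$ in $Y$.

**Lemma 8.** A graceful strategy $\sigma$ from $v_0$ is gracefully robust if and only if

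$$\text{every }\sigma\text{-history ending with a critical edge extends to a }\sigma\text{-play outside }\Psi.\tag{3}$$

*Proof.* We compare strategies at their first divergence, as is standard for admissibility [12].

Suppose a graceful $\sigma'$ dominates $\sigma$, strictly against a strategy $\tau$ of Adam. Let $h$ be the longest common prefix of the two plays against $\tau$. It ends at a vertex of Eve, and $w=\sigma(h)$ differs from $w'=\sigma'(h)$.

Take any $\sigma$-play $\rho$ extending $hw$ and any $\sigma'$-play $\rho'$ extending $hw'$. A single strategy of Adam produces both, because they diverge at a move of Eve. Hence $\rho'\succeq\rho$ for every such pair.

By gracefulness, each of these two families contains a play with $(a,g)=(m,n)$. Choosing $\rho$ of this type shows that every $\rho'$ has $g=n$. Choosing $\rho'$ of this type shows that every $\rho$ has $a=m$, and hence $g=n$.

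Strictness against $\tau$ now requires some $\rho'$ with $a<m$. Thus $w'\in Y$, and $hw$ violates (3).

Conversely, suppose $hw$ violates (3), and let $w'\in Y$ be an alternative successor. Every $\sigma$-play extending $hw$ has $(a,g)=(m,n)$. Modify $\sigma$ to move to $w'$ at $h$ and then follow a strategy witnessing $w'\in Y$.

The modified strategy is graceful. Indeed, prefixes of $h$ extend through $hw'$ to a play in $\Psi$, and continuations of histories incomparable with $h$ are unchanged. All its plays through $h$ have $g=n$, and one has $a<m$. It therefore dominates $\sigma$. ∎

**Lemma 9.** The sets $X$ and $Y$ are computable in polynomial time.

*Proof.* By Lemma 4, $X$ is the winning region for the requirement that every $G_j$ and every event "$A_i$ or a deviation" recur. Lemma 5 applies with $D=\emptyset$.

Call a set $C$ *suitable* if, for some $i$, it is a strongly connected component of $\mathcal G[X\setminus A_i]$ that

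- contains a cycle,
- meets every $G_j$, and
- contains a vertex of Adam with at least two successors in $\mathcal G$.

We claim that $Y$ consists of the vertices that reach a suitable set in $\mathcal G[X]$.

A strategy witnessing $v\in Y$ stays in $X$ and has a play $\rho\notin\Psi$ with $g(\rho)=n$. Some branching vertex of Adam recurs on $\rho$. Otherwise a sufficiently long prefix would have $\rho$ as its only consistent extension, contradicting non-blockingness. The recurring vertices of $\rho$ therefore lie in a suitable set.

Conversely, take a play $\rho$ in $\mathcal G[X]$ that goes from $v$ to a suitable set and tours it forever. Eve follows $\rho$ until Adam leaves it. The play is then still in $X$, so she switches to gracefully enforcing $g=n$.

This strategy enforces $g=n$. It is non-blocking because Adam can always leave $\rho$ at a later step. It has the play $\rho\notin\Psi$, so $v\in Y$. ∎

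### 4.1 Global robustness

Extend the suggestion game with a second suggestion and a bit $b$, initially 0. At Eve's vertices, both suggestions equal her move. At Adam's vertices they may differ.

A critical edge sets $b$ to 1. A move of Adam that differs from the second suggestion resets $b$ to 0. Other moves leave $b$ unchanged. The condition $\mathrm{Dev}$ still refers to the first suggestion. Eve's objective is

$$\Phi\ \wedge\ (\Psi\vee\mathrm{Dev})\ \wedge\ (\neg\Psi\vee\text{“}b=0\text{ recurs”}).\tag{4}$$

We claim that she wins from $(v_0,0)$ exactly when a graceful strategy satisfying (3) exists.

A winning strategy is graceful by the proof of Lemma 4. After a critical edge, let Adam follow the second suggestion forever. Then $b$ remains 1, so (4) puts the play outside $\Psi$. This proves (3).

Conversely, let $\sigma$ be graceful and satisfy (3). Eve plays $\sigma$, with first suggestions as in Lemma 4. Whenever $b$ changes from 0 to 1, she uses (3) to choose a continuation outside $\Psi$ consistent with $\sigma$. Her second suggestions follow it until $b$ is reset, and are arbitrary while $b=0$. If $b$ is eventually always 1, the actual play is the last continuation chosen. So (4) holds.

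Objective (4) has the form (1). It says that all assumptions, all guarantees and the event $b=0$ recur, or that deviations recur and some assumption does not.

Lemmas 5, 8 and 9 therefore compute in polynomial time the set $R$ of vertices from which a gracefully robust strategy exists. They also give one strategy $\sigma_R$ that is gracefully robust from every vertex of $R$. It has at most $2m(m+n+1)$ memory states.

### 4.2 Terminal robustness

Let $R^\circ$ consist of the $v\in W$ such that every vertex of $W$ reachable from $v$ in $\mathcal G$ lies in $R$. We claim that a terminally gracefully robust strategy exists from $v_0$ exactly when Eve can force a visit to $R^\circ$ in $\mathcal G[W]$. This is a reachability game, so the condition is decidable in polynomial time.

Suppose such a strategy exists. Its plays stay in $W$. It is gracefully robust from every vertex of $W$ reachable from a recurring vertex of one of its plays from $v_0$. All those recurring vertices therefore lie in $R^\circ$, so every such play visits $R^\circ$.

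Conversely, from initial vertices where she can, let Eve force a visit to $R^\circ$ positionally and then start $\sigma_R$. From the remaining vertices of $W$, she uses the graceful strategy of §2. The resulting strategy is graceful from all of $W$ and has $O(m(m+n))$ memory states.

Each of its plays from $v_0$ eventually stays in $R^\circ$. A vertex reachable from $R^\circ$ lies either in $R^\circ$ or outside $W$. In the first case, the strategy started there is $\sigma_R$. In the second case, there is no graceful competitor. This proves Theorem 2. ∎

**Example 10 (existence can fail).** Let $m=n=1$. Eve owns $v$, and Adam owns $u,z,s$. The edges are

$$v\to u,s;\qquad u\to v,z;\qquad z\to z,s;\qquad s\to s.$$

Put $A_1=\{u,s\}$ and $G_1=\{z,s\}$.

Always moving from $v$ to $s$ gracefully enforces $g=1$ from every vertex. Its play $uz^\omega$ shows that $u\in Y$, so $(v,s)$ is critical.

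Since $(vu)^\omega\notin\Phi$, every graceful strategy from $v$ takes $(v,s)$ after some history. The only continuation then lies in $\Psi$. By Lemma 8, no gracefully robust strategy exists from $v$.

Adding an initial vertex of Adam with a self-loop and an edge to $v$ rules out terminal robustness too. Such infinite chains of improving strategies are familiar from quantitative admissibility [13].

**Remark.** Suppose Assumption 1 holds with $B\ne[m]$. Then $\sigma^*$ is not dominated by any non-blocking strategy, from any vertex of $W$. After a first divergence, the competitor has a play with $a=m$, while Assumption 1 gives the continuation of $\sigma^*$ a play with $a<m$. If instead $B=[m]$, then $\sigma^*$ fulfils every guarantee against the allowed environments.

## 5. Worst-case robustness: proof of Theorem 3

We use three known results.

- Games whose objective is a Boolean formula over Büchi conditions are decidable in PSPACE [7].
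- Suppose an objective depends only on which of $c$ colours recur. Its *Zielonka tree* has the set of all colours as its root. The children of a set are its maximal subsets with the opposite winning status. If this tree has $z$ leaves, the game can be solved, with a winning strategy, in time polynomial in the game size, $z$ and $2^c$ ([14, 15]; see [6, §2.1]).
- Under ETH, Rabin games with $p$ pairs cannot be decided in time $2^{o(p\log p)}|V|^{O(1)}$ [15, 16]. By duality, the same holds for Streett games.

### 5.1 Upper bounds

Fix a profile $f$ and apply Lemma 4. Use one colour for each assumption, one for each guarantee, and a colour $\delta$ for deviations. For a colour set $S$, let $a(S)$ and $g(S)$ count its assumptions and guarantees. Then $S$ is winning exactly when

$$g(S)\ge f(a(S))\quad\text{and}\quad\big(\delta\in S\text{ or }a(S)=m\big).$$

The root of the Zielonka tree is winning. Let $S\supsetneq S'\supsetneq S''$ be consecutive nodes on a branch, with $S$ and $S''$ winning. Since $S''$ satisfies the second condition, so does $S'$. Hence $g(S')<f(a(S'))$. It follows that

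$$g(S')<f(a(S))\le g(S),\qquad f(a(S''))\le g(S'')\le g(S')<f(a(S')).$$

So both $g$ and $a$ strictly decrease from $S$ to $S''$. A branch therefore has at most $2k+2$ nodes.

A branch is determined by its length and by the depth of the last node containing each colour. Hence

$$z\le(2k+2)^{m+n+2}.$$

There are at most $2^{m+n}$ profiles. Solving the game for each proves (a).

Threshold functions have polynomial-size Boolean formulas, so achievability is in PSPACE.

To find a maximal achievable profile, start from the least profile, which is achievable because $v_0\in W$. Repeatedly raise one value by 1, provided the result is an achievable profile. There are at most $mn$ such steps.

The final profile $f$ is maximal. Indeed, suppose $f<f'$ with $f'$ achievable. Raising $f$ by 1 at the largest argument where they differ gives a profile that is at most $f'$, and hence achievable.

### 5.2 From balance games to profiles

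A *balance game* has two lists of vertex sets, $P_1,\dots,P_p$ and $Q_1,\dots,Q_q$, with repetitions allowed. Eve wins a play if at least as many $Q$'s as $P$'s recur.

**Lemma 11.** A balance game can be transformed in polynomial time into a GR(1) game with $m=n=\max(p,q)+1$ such that

- every strategy of Eve is graceful,
- every achievable profile is at most the identity, and
- the identity is achievable exactly when Eve wins the balance game.

*Proof.* Use the $P$'s as assumptions and the $Q$'s as guarantees, padding both lists with empty sets to length $m$. Add an absorbing vertex $\top$ belonging to every set. Subdivide each original edge by a vertex of Adam that also has an edge to $\top$.

Add vertices $z_0,\dots,z_{m-1}$ of Adam, each with a self-loop and an edge to $\top$. Put $z_i$ in exactly the first $i$ assumptions and the first $i$ guarantees. A new initial vertex lets Adam choose any $z_i$ or the old initial vertex.

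We have $A_m=\{\top\}$, so every play satisfies $\Phi$. Adam can always reach $\top$, so every strategy is graceful. The play that loops at $z_i$ forces $f(i)\le i$ for every achievable $f$.

Plays that reach $\top$ or some $z_i$ have $a=g$. The other plays correspond to those of the balance game. This gives the last assertion. ∎

In this game, any maximal achievable profile equals the identity exactly when Eve wins the balance game. So lower bounds for balance games apply to both problems in Theorem 3(b).

A Streett condition requires, for each $i\le p$, that if $U_i$ recurs then $U_i'$ recurs. Put $P_i=U_i\cup U_i'$ and $Q_i=U_i'$. Since $Q_i\subseteq P_i$, the balance condition holds exactly when every recurring $P_i$ has a recurring $Q_i$. This is the Streett condition, so (c) follows.

### 5.3 PSPACE-hardness

**Lemma 12.** Deciding balance games is PSPACE-hard.

*Proof.* Take a quantified Boolean formula $\exists x_1\forall x_2\exists x_3\cdots\varphi$ with $r$ strictly alternating variables and $\varphi$ in CNF with nonempty clauses. Eve owns the existential variables and Adam the universal ones.

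As in Hunter and Dawar [7], the outermost unstable variable will decide the game. We arrange that it does so through a linear inequality with small coefficients.

**The graph.** Play proceeds in repeated rounds.

1. For $i=1,\dots,r$, the owner of $x_i$ chooses its value and whether to *flag* level $i$. This is a choice among four vertices.
2. Adam chooses a clause.
3. Eve chooses a literal $\ell$ of that clause by visiting a vertex $c_\ell$. The next round then begins.

**The objective.** Write $\mathbf 1[S]$ for 1 if $S$ recurs and 0 otherwise. For a literal $\ell$ of $x_i$, let $L_\ell$ contain the unflagged level-$i$ vertex that makes $\ell$ true, together with all flagged vertices at levels at most $i$. Define

$$y_i=\mathbf 1[L_{x_i}]+\mathbf 1[L_{\neg x_i}]-\mathbf 1[V],\qquad u_\ell=\mathbf 1[L_\ell\cup\{c_\ell\}]-\mathbf 1[L_\ell].$$

Both quantities lie in $\{0,1\}$. We have $y_i=1$ exactly when the value of $x_i$ changes infinitely often or some level at most $i$ is flagged infinitely often.

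Let $\varepsilon_i=1$ for Adam's variables and $\varepsilon_i=-1$ for Eve's. Put $\varepsilon_{r+1}=0$. Eve wins when

$$\Delta=2r\sum_{i=1}^r(\varepsilon_i-\varepsilon_{i+1})y_i-\sum_\ell u_\ell\ \ge\ 0.$$

This is an integer combination of recurrence indicators, with total absolute weight $O(r^2)$. List the sets with positive coefficients as $Q$'s and those with negative coefficients as $P$'s, with the corresponding multiplicities. We obtain a balance game of polynomial size.

**Correctness.** Call Eve the *favourite* if the formula is true, and Adam otherwise. We show that the favourite wins.

In each round, the favourite follows one fixed winning strategy for the formula's evaluation game. Thus each value the favourite chooses depends only on the earlier values in that round. At the end of the round, Eve as favourite picks a true literal, and Adam as favourite picks a false clause. The favourite flags an owned level $i$ exactly when some variable $x_{i'}$ with $i'<i$ has changed value since the previous round.

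*Case 1: all $y_i$ are 0.* The assignment is eventually constant and there are finitely many flags. So $u_\ell=1$ exactly when $\ell$ is false in the limit assignment and Eve picks it infinitely often. If Eve is the favourite, then $\Delta=0$. If Adam is, then $\Delta\le-1$.

*Case 2: some $y_i$ is 1.* Take the least such $i$. All earlier levels are eventually constant and unflagged. If the favourite owned $x_i$, level $i$ would also be eventually constant and unflagged, contradicting $y_i=1$. So the opponent owns $x_i$.

Either level $i$ is flagged infinitely often, or $x_i$ changes infinitely often. In the latter case, if $i<r$, the favourite flags level $i+1$ infinitely often. In both cases $y_{i'}=1$ for all $i'\ge i$. The first sum in $\Delta$ therefore telescopes to $\varepsilon_i$.

There are $2r$ literals. If Eve is the favourite, then $\varepsilon_i=1$ and $\Delta\ge2r-2r=0$. If Adam is, then $\varepsilon_i=-1$ and $\Delta<0$. ∎

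Lemmas 11 and 12 give the hardness assertions in (b), completing the proof of Theorem 3. ∎
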